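# Classical differential linear logic on reflexive Mackey-complete spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerjean and Tasson showed that Mackey-complete spaces and power series model intuitionistic differential linear logic. They left open an intrinsic classical version. We show that the spaces whose identity lies in the Mackey closure of the finite-rank operators are reflexive and are closed under all connectives of their model, including the exponential. These spaces therefore model classical differential linear logic, with unchanged connectives and with the ordinary strong dual as negation. The same holds for the smooth model of Blute, Ehrhard and Tasson. For power series we also construct a larger classical model and prove that it is maximal. Finally, we answer the question of Kerjean and Tasson on holomorphic curves.

## 1. Introduction

A *space* is a Hausdorff Mackey-complete locally convex space over $\mathbb K$. We write $L(E,F)$ for the space of bounded linear maps, with the topology of uniform convergence on bounded sets. Put $L(E)=L(E,E)$ and $E^\times=L(E,\mathbb K)$. Spaces and bounded linear maps form a category $\mathbf{Lin}$. A space is *reflexive* if the canonical map $j_E:E\to E^{\times\times}$ is an isomorphism in $\mathbf{Lin}$.

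We treat two settings together. In each, $\mathcal O(E,F)$ denotes a space of nonlinear maps, which we call *regular*.

* **Analytic setting.** Here $\mathbb K=\mathbb C$. The regular maps are the *power series* of [KT]: sums $\sum f_n$ of bounded $n$-homogeneous polynomials that converge uniformly on bounded sets.
* **Smooth setting.** Here $\mathbb K=\mathbb R$. The regular maps are those sending smooth curves to smooth curves [FK, KM].

### Previous results

The main theorem of Kerjean and Tasson [KT] says that, in the analytic setting, $\mathbf{Lin}$ is a model of *intuitionistic* differential linear logic (DiLL). The smooth version is due to Blute, Ehrhard and Tasson [BET].

A classical model needs an involutive negation. Restricting to all reflexive spaces fails, because $L(\ell^2)$ is not reflexive. Section 6 of [KT] suggests passing to dual pairs and leaves an intrinsic solution open. The instability of reflexive spaces is again recorded as an obstacle in [BKM].

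The known classical models on vector spaces fall into three groups.

1. Ehrhard's Köthe and finiteness spaces [E1, E2], and the recent general construction of Tasson and Walch [TW], use spaces with a chosen basis.
2. Other models change the topology of the dual. Kerjean [K1] uses weak duals and formal series. Dabrowski and Kerjean [DK] obtain full smooth models using completed variants of the Arens and Mackey duals.
3. Smooth models with the strong dual cover only part of the logic. The nuclear-space model of [K2] is polarized and has no promotion rule. Its higher-order extension by Kerjean and Lemay [KL] is polarized, and its exponential is functorial only on isomorphisms.

In analysis, reflexivity of spaces of smooth functions is known for special domains, such as finite-dimensional manifolds and duals of Fréchet–Schwartz spaces [FK, §5.4; KM, §6]. Boland and Dineen [BD] developed a duality theory for holomorphic functions on fully nuclear spaces with a basis.

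### New results

A sequence $x_n$ *Mackey-converges* to $x$ if $\{t_n(x_n-x)\}$ is bounded for some real numbers $t_n\to\infty$. A set is *Mackey-closed* if it contains the limits of its Mackey-convergent sequences. Let $\operatorname{Fin}(E)\subset L(E)$ be the subspace of finite-rank operators.

**Definition.** A space $E$ is

* *sequentially approximable* if some sequence in $\operatorname{Fin}(E)$ Mackey-converges to $\mathrm{id}_E$ in $L(E)$;
* *approximable* if $\mathrm{id}_E$ belongs to the smallest Mackey-closed set containing $\operatorname{Fin}(E)$;
* *weakly approximable* if every element of $L(E)^\times$ that vanishes on $\operatorname{Fin}(E)$ vanishes at $\mathrm{id}_E$.

Each condition implies the next. By Hahn–Banach, the last is the bornological approximation property of [KM, §6].

**Theorem A.** *In both settings the following hold.*

1. *Every Fréchet–Schwartz space with the bounded approximation property is approximable. Approximable spaces are closed under retracts, countable products, countable direct sums, $\otimes$, $L(-,-)$, $(-)^\times$, $!$ and $\mathcal O(-,-)$.*
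2. *Every approximable space $E$ is reflexive. With their bornological topologies, $E$ and $E^\times$ are complete Montel spaces, and each is the strong dual of the other.*
3. *The full subcategory $\mathbf{App}\subset\mathbf{Lin}$ of approximable spaces is a model of classical DiLL, including promotion. Its structure is the restriction of that of $\mathbf{Lin}$. Its co-Kleisli morphisms are all regular maps, and $!E\cong\mathcal O(E,\mathbb K)^\times$.*

To my knowledge, this gives the first smooth model of full classical DiLL with the strong dual as negation, and the first such analytic model that does not use bases.

For power series we can go further. Call a subspace $V\subset L(E)$ *quasi-closed* if $T\in V$ whenever $T\in L(E)$ and some bounded net $T_i\in V$ satisfies $T_ix\to Tx$ weakly for all $x$. Say that $E$ has the *strict approximation property* if every quasi-closed subspace containing $\operatorname{Fin}(E)$ contains $\mathrm{id}_E$. This is a weak-operator variant of a notion of Schwartz [Sc]. By uniform boundedness, every space with a Schauder basis has it.

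**Theorem B.** *In the analytic setting, let $\mathbf R\supset\mathbf{App}$ be the full subcategory of reflexive, weakly approximable spaces.*

1. *$\mathbf R$ is closed under countable products and sums, $L(-,-)$ and $\mathcal O(-,-)$. It is a model of classical DiLL with tensor $(E\otimes F)^{\times\times}$ and exponential $\mathcal O(E,\mathbb C)^\times$. Its co-Kleisli morphisms are all power series.*
2. *$\mathbf R$ is the largest class of reflexive spaces that contains $\mathbb C$, is closed under $L(-,-)$, and has injective mix maps (the canonical maps from tensor to par).*
3. *A space $E$ with the strict approximation property belongs to $\mathbf R$ if and only if $L(E)$ is reflexive.*

So, for spaces with the strict approximation property, the obstruction noticed in [KT] is the only one. If $L(E)$ is reflexive, then so is every iterated space of linear maps and power series over $E$.

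Section 5.2 of [KT] also asks whether power series are characterized by preserving entire curves, that is, holomorphic maps $\mathbb C\to E$.

**Theorem C.** *In the analytic setting, Theorem A(1) also holds for sequentially approximable spaces. If $E$ is such a space and $F$ is any space, then $f:E\to F$ is a power series if and only if it preserves entire curves. This equivalence fails for $E=c_0$.*

The main idea is that $T\mapsto{!T}$, although nonlinear, is a regular map $L(E)\to L(!E)$. It therefore respects Mackey closures, which reduces questions about $!E$ to questions about $!\mathbb K^d$.

## 2. Background

We write $E'$ for the continuous dual. A *disk* is an absolutely convex set. We use the following published facts.

**(F1)** A set is bounded if and only if every $\ell\in E'$ is bounded on it. For a closed bounded disk $B$, its span $E_B$ is a Banach space with unit ball $B$. A subset of a product is bounded exactly when its projections are. A subset of a direct sum is bounded exactly when it is a bounded subset of a finite partial sum. Products and direct sums of spaces are spaces [Ja; KM, §2].

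**(F2)** $\mathbf{Lin}$ is symmetric monoidal closed. Its tensor $\otimes$ is the Mackey-completed bornological tensor product, and $L(E\otimes F,G)\cong L(E,L(F,G))$. The bounded subsets of $L(E,F)$ are the sets of maps that are uniformly bounded on each bounded set [KT, §3; BET].

**(F3)** Spaces and regular maps form a cartesian closed category with function spaces $\mathcal O(E,F)$. Bounded multilinear maps are regular, and regular maps are smooth. In the analytic setting, a subset of $\mathcal O(E,F)$ is bounded when it is uniformly bounded on bounded sets. In the smooth setting, it is bounded when, along each smooth curve, each derivative is uniformly bounded on compact intervals [KT, §§4.1, 5.4; KM, §3].

**(F4)** There are a space $!E$ and a regular map $\delta:E\to{!E}$ such that composition with $\delta$ is an isomorphism
$$L(!E,F)\cong\mathcal O(E,F).$$
The elements $\delta_x$ span a Mackey-dense subspace. The rule $!f(\delta_x)=\delta_{f(x)}$ defines a strong symmetric monoidal functor from regular maps with $\times$ to $\mathbf{Lin}$ with $\otimes$. With the codereliction $v\mapsto\frac{d}{dt}\big|_{0}\delta_{tv}$, this makes $\mathbf{Lin}$ a model of intuitionistic DiLL [KT, §5.5; BET; FK, §5.1].

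**(F5)** Smooth maps obey the chain rule. The preimage of a Mackey-closed set under a smooth map is Mackey-closed, because Mackey-closed sets are the closed sets of the final topology for smooth curves [KM, 2.13, 3.18].

Here a *model of intuitionistic DiLL* is an additive symmetric monoidal closed category with finite biproducts, a comonad arising from a linear–nonlinear adjunction [Me], and a codereliction [BET, Fi]. The codereliction axioms are recalled in §6. The model is *classical* if the category is $*$-autonomous. Our dualizing object is always $\mathbb K$, so this means that every object is reflexive.

**Lemma 1.** *The map $j_E$ is injective, preimages of bounded sets under it are bounded, and its image is Mackey-closed. In particular, $E$ is reflexive as soon as $j_E$ is onto.*

*Proof.* The first two assertions follow from Hahn–Banach and (F1). Suppose $t_n(j_Ex_n-\varphi)\in D$, where $D$ is a bounded disk and $0<t_n\to\infty$. Let $B$ be a closed bounded disk containing $j_E^{-1}(D)$ and $x_1$. Then $x_n-x_k\in(t_n^{-1}+t_k^{-1})B$. So $x_n$ converges in $E_B$ to some $x$, and $j_Ex=\varphi$. ∎

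## 3. Stability under the connectives

For a linear subspace $V\subset X$, let $V^m$ be the smallest Mackey-closed set containing $V$. Let $V^w$ be the intersection of the kernels of all $\ell\in X^\times$ that vanish on $V$.

Both are Mackey-closed linear subspaces. For $V^m$, note that translations preserve Mackey-closed sets. This gives first $V+V^m\subset V^m$ and then $V^m+V^m\subset V^m$. Scalar multiples are handled in the same way.

In this section, **either $c=m$ and the setting is arbitrary, or $c=w$ and the setting is analytic.** We call $E$ *$c$-approximable* if $\mathrm{id}_E\in\operatorname{Fin}(E)^c$. This means approximable for $c=m$ and weakly approximable for $c=w$.

**Lemma 2.** *Let $\Phi:X\to Y$ be regular, and let $V\subset X$ and $W\subset Y$ be linear subspaces. If $\Phi(V)\subset W^c$, then $\Phi(V^c)\subset W^c$.*

*Proof.* For $c=m$, the set $\Phi^{-1}(W^m)$ contains $V$ and is Mackey-closed by (F5).

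For $c=w$, let $\ell\in Y^\times$ vanish on $W$. Then $\ell\circ\Phi=\sum f_n$ is a power series vanishing on $V$. For $v\in V$ we have $\sum z^nf_n(v)=0$ for all $z\in\mathbb C$, so every $f_n$ vanishes on $V$.

By polarization, the symmetric $n$-linear form of $f_n$ vanishes on $V^n$. It is a bounded linear functional in each variable. Replacing $V$ by $V^w$ one variable at a time shows that it vanishes on $(V^w)^n$. Hence $\ell\circ\Phi$ vanishes on $V^w$. ∎

**Lemma 3.**

1. *If $S\in L(G)$ factors in $\mathbf{Lin}$ through a $c$-approximable space, then $S\in\operatorname{Fin}(G)^c$.*
2. *Let $E$ be $c$-approximable, and let $\Theta:L(E)\to L(G)$ be regular with $\Theta(\mathrm{id}_E)=\mathrm{id}_G$. Suppose that, for each $T\in\operatorname{Fin}(E)$, the operator $\Theta(T)$ factors through a $c$-approximable space. Then $G$ is $c$-approximable.*

*Proof.* For (1), write $S=BA$ with $A:G\to H$, $B:H\to G$ and $H$ $c$-approximable. Apply Lemma 2 to the bounded linear map $T\mapsto BTA$, which sends $\operatorname{Fin}(H)$ into $\operatorname{Fin}(G)$.

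For (2), part (1) gives $\Theta(\operatorname{Fin}(E))\subset\operatorname{Fin}(G)^c$. Apply Lemma 2 to $\Theta$. ∎

**Lemma 4.** *The space $!\mathbb K^d$ is approximable.*

*Proof.* For a space $G$, let $P\subset\mathcal O(\mathbb K^d,G)$ be the span of the maps $x\mapsto f(x)y$, with $f\in\mathcal O(\mathbb K^d,\mathbb K)$ and $y\in G$. Under (F4), elements of $P$ correspond to finite-rank operators. So it suffices to prove $P^m=\mathcal O(\mathbb K^d,G)$ and then take $G={!\mathbb K^d}$.

*Analytic setting.* Let $g=\sum g_k:E\to G$ be any power series, $B\subset E$ a bounded disk, and $\ell\in G'$. Cauchy's inequality for $z\mapsto\ell g(zx)$ gives
$$\sup_B|\ell g_k|\le 2^{-k}\sup_{2B}|\ell g|<\infty .$$
Therefore
$$\Big\{2^n\Big(g-\sum_{k\le n}g_k\Big):n\ge0\Big\}\quad\text{is bounded in }\mathcal O(E,G).\tag{1}$$
For $E=\mathbb C^d$ the partial sums belong to $P$, so $g\in P^m$.

*Smooth setting.* For $h\in\mathcal O(\mathbb R^d,G)$ and $\ell\in G'$, the function $\ell h$ is smooth in the usual sense, by Boman's theorem [KM, §3]. By the chain rule and (F1), a family of maps $h$ is bounded provided that, for each $\ell$ and each multi-index $\alpha$, the functions $\partial^\alpha(\ell h)$ are uniformly bounded on compact sets.

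Let $g\in\mathcal O(\mathbb R^d,G)$. Choose test functions $\chi_n$ equal to $1$ on the ball of radius $n$. The family $n(g-\chi_ng)$ is bounded, since near each compact set all but finitely many of its members vanish. We may therefore assume that $g$ has compact support. After rescaling, the support lies in the interior of $Q=[-\pi,\pi]^d$. Choose a test function $\chi$, supported in that interior, with $\chi g=g$.

The functions $e_k(x)=\cos(k\cdot x)+\sin(k\cdot x)$, for $k\in\mathbb Z^d$, form a real Fourier basis. Put
$$a_k=(2\pi)^{-d}\int_Qe_k(x)g(x)\,dx\in G.$$
These integrals exist. Indeed, the values and difference quotients of $g$ form a bounded set by (F1), so $g$ is a Lipschitz map into some Banach space $G_B$.

For $\ell\in G'$, the numbers $\ell(a_k)$ are the Fourier coefficients of a smooth periodic function. They decrease faster than every power of $|k|$, and $\ell g=\chi\sum_k\ell(a_k)e_k$. Hence the family
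$$n\Big(g-\chi\sum_{|k|\le n}e_ka_k\Big),\qquad n\ge1,$$
is bounded. Thus $g\in P^m$. ∎

**Proposition 5.** *The $c$-approximable spaces are closed under all operations listed in Theorem A(1).*

*Proof.* **Retracts and finite products.** Retracts are covered by Lemma 3(1). So are finite products, because $\mathrm{id}_{E\times F}$ is the sum of an operator factoring through $E$ and one factoring through $F$.

**Countable products and sums.** Let $G=\prod_iE_i$ or $G=\bigoplus_iE_i$, and let $P_n$ be the projection onto the first $n$ coordinates. Then
$$\{n(\mathrm{id}-P_n):n\ge1\}\quad\text{is bounded in }L(G).\tag{2}$$
This follows from (F1), since $n(\mathrm{id}-P_n)$ multiplies the $i$-th coordinate by a scalar between $0$ and $i$. Each $P_n$ lies in $\operatorname{Fin}(G)^c$ by Lemma 3(1). Hence so does $\mathrm{id}_G$.

For the remaining operations, let $E$ and $F$ be $c$-approximable. Every $T\in\operatorname{Fin}(E)$ factors through some $\mathbb K^d$. We apply Lemma 3(2) three times.

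**Tensor product.** Take $G=E\otimes F$ and $\Theta(T)=T\otimes\mathrm{id}_F$. The map $\Theta$ is bounded and linear by (F2). For $T$ of finite rank, $\Theta(T)$ factors through $\mathbb K^d\otimes F\cong F^d$.

**Linear maps and duals.** Take $G=L(E,F)$ and $\Theta(T)(S)=ST$. Again $\Theta$ is bounded and linear. For $T$ of finite rank, $\Theta(T)$ factors through $L(\mathbb K^d,F)\cong F^d$.

**Exponential.** Take $G={!E}$ and $\Theta(T)={!T}$. Evaluation $L(E)\times E\to E$ is bounded and bilinear, so $(T,x)\mapsto\delta_{Tx}$ is regular. By cartesian closedness,
$$L(E)\longrightarrow\mathcal O(E,!E)\cong L(!E),\qquad T\longmapsto\delta\circ T,$$
is regular. This map is $\Theta$. For $T$ of finite rank, $!T$ factors through $!\mathbb K^d$, which is approximable by Lemma 4.

Finally, $\mathcal O(E,F)\cong L(!E,F)$. ∎

## 4. Reflexivity

By naturality of $j$, if $S\in L(G)$ factors through a reflexive space, then
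$$S^{\times\times}(G^{\times\times})\subset j_G(G).\tag{3}$$

**Proposition 6.**

1. *If $E$ is approximable, then $E$ is reflexive.*
2. *If $E$ is weakly approximable and $H$ is any reflexive space, then $L(E,H)$ is reflexive. In particular, $E^\times$ is reflexive.*

*Proof.* Let $H$ be reflexive, put $G=E\otimes H^\times$, and fix $\varphi\in G^{\times\times}$. Consider the bounded linear map
$$\Phi:L(E)\to G^{\times\times},\qquad\Phi(T)=(T\otimes\mathrm{id})^{\times\times}\varphi .$$
If $T$ has finite rank, then $T\otimes\mathrm{id}$ factors through the reflexive space $(H^\times)^d$. By (3), $\Phi(\operatorname{Fin}(E))\subset j_G(G)$.

(1) Take $H=\mathbb K$, so that $G=E$. By Lemma 1, $\Phi^{-1}(j_E(E))$ is Mackey-closed. It therefore contains $\mathrm{id}_E$, so $\varphi\in j_E(E)$.

(2) Let $\psi\in G^{\times\times\times}$ vanish on $j_G(G)$. Then $\psi\Phi$ vanishes on $\operatorname{Fin}(E)$, so $\psi(\varphi)=\psi\Phi(\mathrm{id}_E)=0$. Since $\varphi$ was arbitrary, $\psi=0$. Thus $(j_G)^\times$ is injective.

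We always have $(j_G)^\times\circ j_{G^\times}=\mathrm{id}$. Hence $j_{G^\times}$ is an isomorphism with inverse $(j_G)^\times$. Finally, $G^\times\cong L(E,H^{\times\times})\cong L(E,H)$. ∎

Write $E_{\rm born}$ for $E$ with its bornological topology, the finest locally convex topology with the same bounded sets. Bounded linear maps $E\to F$ are exactly the continuous linear maps $E_{\rm born}\to F_{\rm born}$.

**Proposition 7.** *Let $E$ be reflexive and weakly approximable. Then $E_{\rm born}$ and $(E^\times)_{\rm born}$ are strong duals of each other, and $E_{\rm born}$ is a complete Montel space.*

*Proof.* The first assertion is standard (compare [KM, §6]). On $E^\times=(E_{\rm born})'$, the Mackey topology $\tau$, the strong topology $\beta$ and its bornological topology satisfy
$$\tau(E^\times,E)\le\beta\le\beta_{\rm born}.$$
The last has dual $E^{\times\times}=E$. By the Mackey–Arens theorem, the three coincide. The same argument applies with $E$ and $E^\times$ exchanged. So $E_{\rm born}$ is reflexive in the usual sense, and hence barrelled. It is complete because it is the strong dual of a bornological space.

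Give $L(E)$ the topology of uniform convergence on bounded sets with values in $E_{\rm born}$. Every continuous linear functional for this topology is bounded. By Hahn–Banach, $\mathrm{id}_E$ is in the closure of $\operatorname{Fin}(E)$.

Thus, for each bounded $B$ and each $0$-neighbourhood $U$ of $E_{\rm born}$, there is $T\in\operatorname{Fin}(E)$ with $B\subset T(B)+U$. The set $T(B)$ is bounded and finite-dimensional. So $B$ is precompact, and by completeness it is relatively compact. ∎

## 5. Proof of Theorem A, and examples

For a separable Fréchet space, the bounded approximation property means that some sequence of continuous finite-rank operators converges pointwise to the identity. Fréchet–Schwartz spaces are separable.

**Lemma 8.** *A Fréchet–Schwartz space with the bounded approximation property is sequentially approximable.*

*Proof.* Let $T_n$ be such a sequence, and let $(p_k)$ be a fundamental sequence of seminorms. By Banach–Steinhaus, $q_k(x)=\sup_np_k(x-T_nx)$ is a continuous seminorm. By the Schwartz property, some $0$-neighbourhood $U_k$ is precompact for $q_k$. Hence the numbers
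$$\varepsilon_{k,n}=\sup_{x\in U_k}p_k(x-T_nx)$$
are finite and tend to $0$ as $n\to\infty$.

Choose $n_i$ with $\varepsilon_{k,n_i}\le1/i$ for all $k\le i$. Then $\sup_i i\,\varepsilon_{k,n_i}<\infty$ for each $k$. So $\{i(\mathrm{id}-T_{n_i})\}$ is equicontinuous, and therefore bounded. ∎

**Proof of Theorem A.** Part (1) is Lemma 8 together with Proposition 5. Part (2) follows from Propositions 6(1) and 7, applied to $E$ and $E^\times$.

For (3), $\mathbf{App}$ is a full subcategory that contains $0$ and $\mathbb K$ and is closed under $\times$, $\otimes$, $L$ and $!$. All structure maps of the model (F4), and all their equations, therefore restrict to it. Every object is reflexive, so it is $*$-autonomous. Finally, (F4) identifies the co-Kleisli morphisms and gives $!E\cong(!E)^{\times\times}\cong\mathcal O(E,\mathbb K)^\times$. ∎

**Corollary 9.** *Let $E$ and $F$ be approximable, in either setting.*

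1. *$\mathcal O(E,H)$ is reflexive for every reflexive space $H$.*
2. *The point evaluations span a Mackey-dense subspace of $\mathcal O(E,\mathbb K)^\times$.*
3. *The kernel theorem holds:* $\mathcal O(E\times F,\mathbb K)^\times\cong\mathcal O(E,\mathbb K)^\times\otimes\mathcal O(F,\mathbb K)^\times$.

*Proof.* For (1), apply Proposition 6(2) to $L(!E,H)$. Parts (2) and (3) follow from (F4) and $!E\cong\mathcal O(E,\mathbb K)^\times$. ∎

**Examples.**

* Lemma 8 covers all nuclear Fréchet spaces with a basis. These include $\mathcal S(\mathbb R^d)$, $C^\infty(\mathbb T^d)$ and the entire functions on $\mathbb C^d$.
* It also covers the nuclear Fréchet spaces of [DM], which have a finite-dimensional decomposition but no basis.
* Let $M$ be a second countable $d$-manifold. Choose a locally finite family of test functions $\phi_i$, supported in small charts, with $\sum\phi_i^2=1$. The maps $f\mapsto(\phi_if)_i$ and $(g_i)\mapsto\sum\phi_ig_i$ make $C^\infty(M)$ a retract of $\prod_{\mathbb N}C^\infty(\mathbb T^d)$. They also make $C_c^\infty(M)$ a retract of $\bigoplus_{\mathbb N}C^\infty(\mathbb T^d)$. So these spaces and their duals are approximable.
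* Consequently $C^\infty(\mathcal D'(M),\mathcal D(M))$ is reflexive. So is every space in the tower $X_0=\mathbb R$, $X_{n+1}=C^\infty(X_n,\mathbb R)$.

The model distinguishes tensor from par. For $E=\mathbb K^{\mathbb N}$ we have $E^\times\otimes E\cong\bigoplus_{\mathbb N}E$, and its canonical image in $L(E)$ is only $\operatorname{Fin}(E)$.

## 6. Proof of Theorem B

We work in the analytic setting. Let $\mathbf W$ be the full subcategory of weakly approximable spaces. By Proposition 5, it is closed under all connectives of $\mathbf{Lin}$.

### Part (1)

**Closure properties.** By Propositions 5 and 6,
$$G\in\mathbf W,\ H\in\mathbf R\quad\Longrightarrow\quad L(G,H)\in\mathbf R.\tag{4}$$
In particular $G^\times$, $G^{\times\times}$ and $\mathcal O(G,H)\cong L(!G,H)$ belong to $\mathbf R$.

Now let $G$ be a countable product or sum of objects of $\mathbf R$, and let $\varphi\in G^{\times\times}$. By (2), $P_n^{\times\times}\varphi$ Mackey-converges to $\varphi$. By (3) and Lemma 1, $\varphi\in j_G(G)$. So $G\in\mathbf R$.

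**Monoidal structure.** Let $G\in\mathbf W$ and $H\in\mathbf R$. Transposition gives $L(G,H)\cong L(H^\times,G^\times)$, naturally in $G$. Since $G^\times$ is reflexive, $(j_G)^\times$ is an isomorphism. Hence composition with $j_G$ is an isomorphism
$$L(G^{\times\times},H)\cong L(G,H).\tag{5}$$
So $G\mapsto G^{\times\times}$ is left adjoint to the inclusion $\mathbf R\subset\mathbf W$.

Day's reflection theorem [Da] applies to a full reflective subcategory of a symmetric monoidal closed category that satisfies (4). It says that the subcategory is symmetric monoidal closed, with the same internal hom and the reflected tensor product, and that the reflector is strong symmetric monoidal. Thus $\mathbf R$ is symmetric monoidal closed with tensor $E\otimes_rF=(E\otimes F)^{\times\times}$. Its objects are reflexive, so it is $*$-autonomous.

**Exponential.** Put $!_rE=(!E)^{\times\times}\cong\mathcal O(E,\mathbb C)^\times$. We keep the notation $\delta_x$ and $x\otimes y$ for the images of these elements in the biduals. By (5) and (F4),
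$$L(!_rE,H)\cong\mathcal O(E,H)\qquad(E,H\in\mathbf R).$$
So $!_r$ is left adjoint to the inclusion of $\mathbf R$ in the cartesian closed category with the same objects and with power series as morphisms. It is a composite of two strong symmetric monoidal functors. This is a linear–nonlinear adjunction.

The induced comonad, bialgebra and monoidal maps are given by
$$\epsilon\delta_x=x,\qquad\rho\delta_x=\delta_{\delta_x},\qquad e\delta_x=1,\qquad\Delta\delta_x=\delta_x\otimes\delta_x,$$
$$\delta_x*\delta_y=\delta_{x+y},\qquad\mu(\delta_x\otimes\delta_y)=\delta_{x\otimes y}.$$
The unit for $*$ is $\delta_0$.

**Codereliction.** Let $\eta:E\to{!_rE}$ be the codereliction of (F4) followed by $j_{!E}$. It is bounded, linear and natural, and $\eta v=\frac d{dt}\big|_0\delta_{tv}$.

Since $L(E\otimes_r{!_rF},H)\cong L(E,\mathcal O(F,H))$, a morphism out of $E\otimes_r{!_rF}$ is determined by its values on the elements $v\otimes\delta_x$. The codereliction axioms of [BET, Fi] therefore amount to
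$$e\eta v=0,\qquad\epsilon\eta v=v,\qquad\Delta\eta v=\eta v\otimes\delta_0+\delta_0\otimes\eta v,$$
$$\mu(\eta v\otimes\delta_x)=\eta(v\otimes x),\qquad\rho(\eta v*\delta_x)=\eta(\eta v*\delta_x)*\delta_{\delta_x}.$$

The first four follow by differentiating, at $t=0$, the formulas for $e\delta_{tv}$, $\epsilon\delta_{tv}$, $\Delta\delta_{tv}$ and $\mu(\delta_{tv}\otimes\delta_x)$.

For the fifth, note that $\eta v*\delta_x=\frac d{dt}\big|_0\delta_{x+tv}$ is the derivative of $\delta$ at $x$ in direction $v$. So the left side is $\frac d{dt}\big|_0\delta(\delta(x+tv))$. By the chain rule, this is the derivative of $\delta$ at $\delta_x$ in direction $\eta v*\delta_x$, which is the right side.

### Part (2)

Consider a class of reflexive spaces that contains $\mathbb C$ and is closed under $L$. In such a class the tensor of $E$ and $F$ is $L(E,F^\times)^\times$, and their par is the space of bounded bilinear forms on $E^\times\times F^\times$. The mix map sends $u\in L(E,F^\times)^\times$ to the form
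$$(\ell,\ell')\longmapsto u\big(x\mapsto\ell(x)\ell'\big).$$
Its kernel consists of the functionals that vanish on all finite-rank operators.

Suppose the mix map is injective for $F=E^\times$. Then no nonzero element of $L(E)^\times$ vanishes on $\operatorname{Fin}(E)$, so $E\in\mathbf R$.

Conversely, let $E,F\in\mathbf R$, let $u$ be in the kernel, and let $S\in L(E,F^\times)$. The bounded functional $T\mapsto u(ST)$ vanishes on $\operatorname{Fin}(E)$, so $u(S)=0$. Hence the mix maps of $\mathbf R$ are injective.

### Part (3)

If $E\in\mathbf R$, then $L(E)$ is reflexive by (4). The converse adapts a familiar Banach-space argument (compare [Ho]).

Suppose $E\ne0$ has the strict approximation property and $X=L(E)$ is reflexive. Choose $\ell_0\in E^\times$ and $x_0\in E$ with $\ell_0(x_0)=1$. The maps $x\mapsto\ell_0(\cdot)x$ and $T\mapsto Tx_0$ make $E$ a retract of $X$. So $E$ is reflexive by (3).

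It remains to show that $\operatorname{Fin}(E)^w$ is quasi-closed. Let $(T_i)$ be a bounded net in it, with $T_ix\to Tx$ weakly for all $x$. Take an ultrafilter containing the tails of the net. The limit $u\mapsto\lim u(T_i)$ along this ultrafilter is a bounded linear functional on $X^\times$. By reflexivity it is evaluation at some $T'\in X$.

Testing on the functionals $u(S)=\ell(Sx)$, for $\ell\in E'$ and $x\in E$, gives $T'=T$. Testing on the functionals that vanish on $\operatorname{Fin}(E)$ gives $T\in\operatorname{Fin}(E)^w$. So this subspace is quasi-closed, and it contains $\mathrm{id}_E$. ∎

**Remarks.** The inclusion $\mathbf{App}\subset\mathbf R$ is strict. Let $E=\bigoplus_I\mathbb C$ with $|I|=\aleph_1$. By the Mackey–Ulam theorem [Ja, §13.5], bounded linear functionals on $E^\times=\mathbb C^I$ and on $L(E)=E^I$ depend on finitely many coordinates. Hence $E\in\mathbf R$. However, the operators with countable-dimensional range form a Mackey-closed subspace of $L(E)$ that omits the identity.

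By Proposition 7, neither model contains an infinite-dimensional Banach space. By Theorem B(3), this exclusion is unavoidable for Banach spaces with a basis. I do not know whether Theorem B(1) has a smooth analogue.

## 7. Proof of Theorem C

### Stability

Power series preserve Mackey convergence of sequences. To see this, let $\Phi$ be a power series and let $x_n=x+d_n/t_n$, with $(d_n)$ bounded and $1<t_n\to\infty$. For each continuous functional $\ell$, the functions $z\mapsto\ell(\Phi(x+zd_n)-\Phi(x))$ are uniformly bounded on the unit disc and vanish at $0$. By the Schwarz lemma and (F1), the sequence $t_n(\Phi(x_n)-\Phi(x))$ is bounded.

Let $T_n\to\mathrm{id}_E$ and $S_n\to\mathrm{id}_F$ be Mackey-convergent sequences of finite-rank operators. The following finite-rank operators then Mackey-converge to the identity.

* On a retract with inclusion $\iota$ and projection $p$, take $pT_n\iota$.
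* On $E\otimes F$, take $T_n\otimes S_n$.
* On $L(E,F)$, take $A\mapsto S_nAT_n$.
* On a countable product or sum of spaces $E_i$, first pass to subsequences so that $\{n(\mathrm{id}-T^i_n)\}_n$ is bounded for each $i$. Then take the diagonal operator $(T^1_n,\dots,T^n_n,0,\dots)$. It converges by the argument for (2).
* On $!E$, write $\delta=\sum\theta_k$ as a power series, and let $\pi_n\in L(!E)$ correspond to $\sum_{k\le n}\theta_k$ under (F4). Take $\pi_n\circ{!T_n}$. Here $\pi_n\to\mathrm{id}$ by (1), and $!T_n\to\mathrm{id}$ because $T\mapsto{!T}$ is a power series. The composite corresponds to $x\mapsto\sum_{k\le n}\theta_k(T_nx)$. This is a polynomial in finitely many bounded functionals, so the composite has finite rank.

Together with Lemma 8 and $\mathcal O(E,F)\cong L(!E,F)$, this proves the first assertion.

### Entire curves

The next lemma is a variant, for entire curves, of a standard fact [KM, §7].

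**Lemma 10.** *Let $X$ be a Banach space. If $g:X\to\mathbb C$ preserves entire curves, then $g$ is continuous and holomorphic.*

*Proof.* By Hartogs' theorem, $g$ is entire on finite-dimensional subspaces. So $g=\sum g_n$ pointwise, where the $g_n$ are homogeneous polynomials, not yet known to be continuous.

For an entire curve $\gamma$, the function $(w,z)\mapsto g(w\gamma(z))$ is separately entire, hence entire. Its coefficient of $w^n$, namely $g_n\circ\gamma$, is therefore entire. Let $\tilde g_n$ be the symmetric multilinear form of $g_n$. By polarization, each linear functional $\lambda=\tilde g_n(\cdot,x_2,\dots,x_n)$ preserves entire curves.

Suppose $\lambda$ is unbounded. Choose $a_k$ with $\|a_k\|\le1/k!$ and $|\lambda(a_k)|\ge k!$, and put $\gamma(z)=\sum a_kz^k$. For each $N$ we have
$$\gamma(z)=\sum_{k\le N}a_kz^k+z^{N+1}\gamma_N(z)$$
with $\gamma_N$ entire. So the entire function $\lambda\circ\gamma$ has Taylor coefficients $\lambda(a_k)$, which is impossible.

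Thus $\tilde g_n$ is separately continuous, and hence continuous. As a pointwise limit of continuous functions, $g$ has a point of continuity by Baire's theorem. By Zorn's theorem [Zo], a function on a Banach space that is holomorphic on all complex affine lines and continuous at one point is continuous and holomorphic everywhere. ∎

Power series preserve entire curves by [KT, §5.2]. Conversely, let $E$ be sequentially approximable, and let $f:E\to F$ preserve entire curves.

We first show that $f$ is bounded on each bounded set $B$. Choose $T_n\in\operatorname{Fin}(E)$ and a closed bounded disk $D\supset B$ with $n(\mathrm{id}-T_n)B\subset D$ for all $n\ge1$. Then $T_nB$ is a finite-dimensional subset of $2D$, and $B\subset T_nB+D/n$. So $B$ is relatively compact in the Banach space $E_D$. For $\ell\in F'$, Lemma 10 shows that $\ell f$ is continuous on $E_D$, and hence bounded on $B$. By (F1), $f(B)$ is bounded.

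Entire curves in $F$ are sums of their Taylor series [KT, §5.2]. Let $f_n(x)\in F$ be the $n$-th Taylor coefficient of $z\mapsto f(zx)$. For every $\ell\in F'$, the function $\ell f_n$ is an $n$-homogeneous polynomial on each finite-dimensional subspace. Since $F'$ separates points, polarizing $f_n$ gives an $n$-linear map with diagonal $f_n$.

For a bounded disk $B$, the set $f(2B)$ is bounded. Cauchy's inequality and (F1) then show that
$$\{2^nf_n(x):x\in B,\ n\ge0\}$$
is bounded. Hence each $f_n$ is a bounded polynomial, and $\sum f_n$ converges to $f$ uniformly on $B$. So $f$ is a power series.

Finally, on $c_0$ take the classical example $g(x)=\sum_{n\ge1}x_n^n$. The series converges uniformly on every ball of radius $1/2$. So $g$ is holomorphic and preserves entire curves. But $g(2e_n)=2^n$, where $e_n$ is the $n$-th unit vector. Thus $g$ is unbounded on a bounded set and is not a power series. ∎
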